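\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{qu}{Question}

\def\P{\mathcal{P}}
\def\C{\mathcal{C}}
\def\Q{\mathbb{Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Permutation modules: twins and chain conditions]{Permutation modules of combinatorial structures:\\ twins and chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-tuples of a countable structure $M$ form a basis of a vector space $FM^d$ over a field $F$, and the automorphism group of $M$ acts on this space. A question going back to Camina and Evans asks whether the invariant subspaces satisfy the ascending chain condition whenever $M$ is $\omega$-categorical. We show that the answer is no, over every field and already for $d=1$. One of our counterexamples is an oriented graph, and the other is a Ramsey structure.

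On the other hand, we prove that if $M$ has an $\omega$-categorical Ramsey expansion, and its finite substructures can be moved by exchanging one vertex at a time for a twin, then $FM^d$ has finite length, bounded in terms of the labelled speed of the expansion. We deduce finite length for all homogeneous posets, tournaments and oriented graphs, and for free amalgamation classes of every arity.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable structure, and write $o_M(d)$ for the number of orbits of $\Aut(M)$ on $M^d$. The structure is \emph{$\omega$-categorical} if $o_M(d)$ is finite for every $d$, and \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. The finite structures which embed in $M$ form a hereditary property, the \emph{age} of $M$. For a homogeneous relational structure, the number of orbits on $d$-tuples of distinct vertices is the number of labelled $d$-vertex members of the age, that is, its \emph{labelled speed}.

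Given a field $F$ and a set $X$, let $FX$ be the vector space with basis $X$. A \emph{submodule} of $FM^d$ is a subspace invariant under $\Aut(M)$, and the \emph{length} of $FM^d$ is the supremum of the $m$ for which there is a chain of submodules $N_0\subsetneq\dots\subsetneq N_m$. For example, if $M$ is an infinite set with no relations, then $FM$ has length $2$. If $M$ is an infinite vector space over $F=\mathbb F_2$, then the sums of the $k$-dimensional affine subspaces span a submodule of $FM$ for each $k$, and these submodules form an infinite descending chain. We are concerned with the following two questions.

\begin{qu}\label{qacc}
If $M$ is $\omega$-categorical, must every strictly ascending chain of submodules of $FM^d$ be finite?
\end{qu}

\begin{qu}\label{qlen}
If $M$ is homogeneous in a finite relational language, must $FM^d$ have finite length?
\end{qu}

Question~\ref{qacc} goes back to the work of Camina and Evans~\cite{CE} in 1991, and is closely tied to the nice enumerations which Ahlbrandt and Ziegler~\cite{AZ} introduced to study totally categorical theories. Both questions are discussed in a recent paper of Evans~\cite{Evans}, who developed a duality for the submodules when $M$ is a Ramsey structure. They arose independently in automata theory, where Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{BFKM} proved finite length for the pure set (see also Gray~\cite{Gray}) and for $(\Q,<)$. The strongest results known to us are due to Yang, Boja\'nczyk and Klin~\cite{YBK}. They proved finite length for free amalgamation classes with unary and binary relations, possibly with a generic order, and, in characteristic zero, for structures approximated by finite substructures with few orbits.

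We shall answer Question~\ref{qacc} in the negative, and Question~\ref{qlen} in the affirmative for a large family of structures. Our argument for the latter resembles the method by which Balogh, Bollob\'as and Morris~\cite{BBM} found jumps in the speeds of hereditary properties of posets and oriented graphs. They use Ramsey's theorem to show that, in a slow property, all vertices outside a bounded exceptional set are twins, that is, are related in the same way to the other vertices. What remains is to count the patterns formed with the exceptional set. We work with linear combinations of tuples. Exchanging a vertex for a twin and subtracting cancels every term which avoids the two twins. Repeating this produces an exceptional set of at most $2d$ vertices, and a Ramsey argument then shows that nested submodules are distinguished by their patterns on such sets.

Two definitions are needed. Let $G=\Aut(M)$, and let $G_C$ denote the pointwise stabilizer of a set or tuple $C$. We call $M$ \emph{flexible} if
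$$G_C=\langle G_{C\cup\{a\}},G_{C\cup\{b\}}\rangle$$
for every finite set $C$ and all distinct $a,b\notin C$. Informally, one can pass between any two copies of a finite substructure by replacing one vertex at a time by a twin. A structure $M^*$ is \emph{Ramsey} if, for every $k$, every finite set $S$ of $k$-tuples and every finite colouring of all the $k$-tuples, there is an $h\in\Aut(M^*)$ such that $hx$ and $hy$ have the same colour whenever $x,y\in S$ lie in the same orbit. This holds when $M^*$ is homogeneous and its age is a Ramsey class of rigid structures; see~\cite{KPT}.

\begin{thm}\label{flex}
Let $M$ be a flexible structure with an $\omega$-categorical Ramsey expansion $M^*$. Then, for every field $F$ and every $d\ge1$,
$$o_M(d)\le\len(FM^d)\le o_{M^*}(3d).$$
\end{thm}

For the generic poset, for instance, the length is $2^{\Theta(d^2)}$. Say that $M$ has the \emph{finite length property} if $FM^d$ has finite length for all $F$ and $d$. Theorem~\ref{flex} also yields this property for many structures which are not themselves flexible.

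\begin{thm}\label{homog}
The following structures have the finite length property.
\begin{enumerate}
\item[$(a)$] The Fra\"iss\'e limit of any free amalgamation class in a finite relational language, with or without a generic linear order.
\item[$(b)$] Every countable homogeneous oriented graph, and so every countable homogeneous poset or tournament.
\end{enumerate}
\end{thm}

Part $(a)$ removes the restriction on arity from the theorem of~\cite{YBK}. We do not settle Question~\ref{qlen} in full; in particular, we say nothing about tree-like structures.

The proof of Theorem~\ref{flex} suggests that a counterexample to Question~\ref{qacc} should be sought where the vertices in a linear combination determine one another, so that none can be exchanged for a twin. We give two such counterexamples, and know of no earlier one.

\begin{thm}\label{counter}
The following assertions hold.
\begin{enumerate}
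\item[$(a)$] There is an $\omega$-categorical oriented graph $D$ such that, for every field $F$, the module $FD$ has an infinite strictly ascending chain and an infinite strictly descending chain of submodules.
\item[$(b)$] There is an $\omega$-categorical Ramsey structure $M$ such that, for every field $F$, the module $FM$ has an infinite strictly ascending chain of submodules.
\end{enumerate}
\end{thm}

Thus `homogeneous' cannot be weakened to `$\omega$-categorical' in Theorem~\ref{homog}$(b)$, and flexibility cannot be omitted from Theorem~\ref{flex}, even if one asks only for the ascending chain condition.

Theorems~\ref{flex}, \ref{homog} and \ref{counter} are proved in Sections~\ref{Sflex}, \ref{Shomog} and \ref{Scounter} respectively. The last of these can be read on its own.

\section{Flexible Structures}\label{Sflex}

Throughout this section $M$ and $M^*$ are as in Theorem~\ref{flex}, $G=\Aut(M)$, and $H=\Aut(M^*)$, so $H$ is a subgroup of $G$. The \emph{support} of a vector in $FM^d$ is the set of tuples which have non-zero coefficient in it.

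\begin{obs}\label{gen}
Let $A$ and $C$ be disjoint finite sets, with $A\ne\emptyset$. Then $G_C$ is generated by the subgroups $G_{(C\cup A)\setminus\{b\}}$ with $b\in A$.
\end{obs}

Indeed, let $K$ be the group they generate. We have $G_{C\cup B}\subseteq K$ for every proper subset $B$ of $A$, by induction on $|A\setminus B|$: if $a,b\in A\setminus B$ are distinct, then apply flexibility to $C\cup B$, $a$ and $b$. Now take $B=\emptyset$.

Our first lemma finds the exceptional set. Repeated differences are familiar from the representation theory of the symmetric group, and appear as `cogs' in~\cite{BFKM,YBK}. Here we take differences only for as long as the result stays outside a given submodule.

\begin{lemma}\label{except}
Let $N\subsetneq N'$ be submodules of $FM^d$. There are a vector $v\in N'\setminus N$ and a set $C$ of at most $2d$ vertices such that $gv-v\in N$ for every $g\in G_C$.
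\end{lemma}

\begin{proof}
Call a pair $(v,C)$ \emph{$j$-anchored} if $v\in N'\setminus N$, $|C|\le2j$, and every tuple in the support of $v$ has at least $j$ of its $d$ coordinates in $C$. There is a $0$-anchored pair, and since $v\ne0$ we always have $j\le d$. Choose a $j$-anchored pair $(v,C)$ with $j$ maximal.

Write $v=\sum_x\lambda_xx$, and let $A$ be the set of vertices outside $C$ which occur in tuples of the support. If $A$ is empty then $G_C$ fixes $v$, and we are done. Otherwise let $b\in A$ and $g\in G_{(C\cup A)\setminus\{b\}}$. Every tuple of the support which avoids $b$ is fixed by $g$, so
$$gv-v=\sum_{x\,:\,b\text{ occurs in }x}\lambda_x(gx-x).$$
Neither $b$ nor $gb$ lies in $C$. Hence every tuple in the support of $gv-v$ has at least $j+1$ coordinates in $C\cup\{b,gb\}$. As $gv-v\in N'$, the maximality of $j$ implies that $gv-v\in N$.

The stabilizer in $G$ of the coset $v+N$ therefore contains all the subgroups $G_{(C\cup A)\setminus\{b\}}$. By Observation~\ref{gen}, it contains $G_C$.
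\end{proof}

Next, we need the known fact that the Ramsey property survives the naming of finitely many vertices (see~\cite{BPT}).

\begin{obs}\label{const}
Let $c$ be a tuple, let $S\subseteq M^d$ be finite, and let $\kappa$ be a finite colouring of $M^d$. There is an $h\in H_c$ such that, for $x\in S$, the colour $\kappa(hx)$ depends only on the $H_c$-orbit of $x$.
\end{obs}

To see this, choose for each $c'\in Hc$ an element $h_{c'}\in H$ with $h_{c'}c'=c$. Give the tuple $(c',y)$ the colour $\kappa(h_{c'}y)$, and give all other tuples of this length one further colour. Apply the Ramsey property to $\{(c,x):x\in S\}$ to obtain $g\in H$, and put $h=h_{gc}\,g$.

Define the \emph{pattern} $z_c(v)$ of $v=\sum_x\lambda_xx$ on a tuple $c$ to be the vector, indexed by the $H_c$-orbits $O$ on $M^d$, with entries
$$z_c(v)_O=\sum_{x\in O}\lambda_x.$$
The map $z_c$ is linear. The idea of combining the Ramsey property with characters, as in the next proof, is due to Evans~\cite{Evans}.

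\begin{lemma}\label{pattern}
Let $N$ be a submodule of $FM^d$, let $c$ be a tuple, and let $w\in FM^d$. If $z_c(w)=0$, and $hw-w\in N$ for every $h\in H_c$, then $w\in N$.
\end{lemma}

\begin{proof}
Suppose that $w\notin N$. Characters separate the elements of an abelian group, so there is an additive homomorphism $\chi:FM^d\to\mathbb R/\mathbb Z$ which vanishes on $N$ and has $\chi(w)\ne0$. Write $w=\sum_{x\in S}\lambda_xx$, where $S$ is the support of $w$, and let $\|\cdot\|$ denote distance from $0$ in $\mathbb R/\mathbb Z$.

Divide $\mathbb R/\mathbb Z$ into finitely many arcs, each of length less than $\|\chi(w)\|/|S|$. Colour each $y\in M^d$ by recording, for every $x\in S$, the arc which contains $\chi(\lambda_xy)$. Let $h\in H_c$ be given by Observation~\ref{const}. From each $H_c$-orbit meeting $S$ choose one element of $S$, and write $\bar x$ for the element chosen from the orbit of $x$. Since $z_c(w)=0$, we have $\sum_{x\in S}\lambda_x\bar x=0$. Since also $hw-w\in N$,
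$$\chi(w)=\chi(hw)=\sum_{x\in S}\big(\chi(\lambda_x\,hx)-\chi(\lambda_x\,h\bar x)\big).$$
But $hx$ and $h\bar x$ have the same colour, so each summand has norm less than $\|\chi(w)\|/|S|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
The lower bound holds because $FM^d$ is the direct sum of the submodules spanned by the $G$-orbits.

For the upper bound, let $R$ be a set of representatives of the $H$-orbits on $M^{2d}$, and for each submodule $N$ put
$$\rho(N)=\sum_{c\in R}\dim z_c(N).$$
The pairs $(c,O)$, where $c\in R$ and $O$ is an $H_c$-orbit on $M^d$, correspond bijectively to the $H$-orbits on $M^{3d}$. Thus $0\le\rho(N)\le o_{M^*}(3d)$, and it suffices to prove that $\rho(N)<\rho(N')$ whenever $N\subsetneq N'$.

Take $v$ and $C$ from Lemma~\ref{except}, and a tuple $c\in M^{2d}$ whose entries include $C$. Applying an element of $H$ to $v$, $C$ and $c$, we may assume that $c\in R$. If $z_c(v)=z_c(u)$ for some $u\in N$, then $w=v-u$ satisfies the hypotheses of Lemma~\ref{pattern}, since $H_c\subseteq G_C$. This gives $v\in N$, which is false. Hence $z_c(N)\subsetneq z_c(N')$. No other term of $\rho$ decreases, so $\rho(N)<\rho(N')$.
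\end{proof}

\section{Posets and Oriented Graphs}\label{Shomog}

The \emph{free amalgam} of two relational structures over their common substructure is their union, with no further related tuples. A \emph{free amalgamation class} is a hereditary property closed under free amalgams, and its \emph{ordered version} consists of all its members, equipped with all linear orders. We shall use the following results; $(a)$ is the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, and for $(b)$ see~\cite{NR2,PTW}.

\begin{thm}\label{NRthm}
Each of the following is the age of a countable homogeneous Ramsey structure.
\begin{enumerate}
\item[$(a)$] The ordered version of a free amalgamation class in a finite relational language.
\item[$(b)$] The class of finite posets equipped with a linear extension.
\end{enumerate}
\end{thm}

These structures are $\omega$-categorical, since their languages are finite and relational. They are also rich in twins.

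\begin{lemma}\label{twins}
The structures in Theorem~\ref{NRthm} are flexible.
\end{lemma}

\begin{proof}
Let $M$ be one of them, and fix $C$, $a$ and $b$. Let $K=\langle G_{C\cup\{a\}},G_{C\cup\{b\}}\rangle$, and let $O$ be the $G_C$-orbit of $(a,b)$. Join two pairs in $O$ if they have the same first coordinate or the same second coordinate. Every neighbour of $(a,b)$ lies in the $K$-orbit of $(a,b)$, so this orbit is a union of components. If the graph is connected, then $K$ is transitive on $O$ and contains $G_{C\cup\{a,b\}}$, whence $K=G_C$.

Let $B$ be the $G_C$-orbit of $b$, and call distinct $b',b''\in B$ \emph{linked} if $(a',b'),(a',b'')\in O$ for some $a'$. It is enough to show that $B$ is connected by links.

In case $(b)$, any two distinct vertices $b',b''\in B$ are linked. Take a copy of $M[C\cup\{a,b\}]$, and replace $b$ by two twins, related to the other vertices as $b$ was, and to each other as $b'$ and $b''$ are. The result $P$ is a poset with a linear extension, and $P-a$ is a copy of $M[C\cup\{b',b''\}]$. By homogeneity this identification extends to an embedding of $P$ in $M$, and the image of $a$ is the required vertex $a'$.

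In case $(a)$, call a pair of distinct vertices $b',b''\in B$ \emph{free} if no relation, other than the order, holds on a tuple from $C\cup\{b',b''\}$ containing both of them. The argument just given shows that free pairs are linked: take for $P$ the free amalgam of two copies of $M[C\cup\{a,b\}]$ over $C\cup\{a\}$, with the two copies of $b$ consecutive, and in the same order as $b'$ and $b''$. Now let $b',b''\in B$ be arbitrary. Freely amalgamate $M[C\cup\{b',b''\}]$ with a copy of $M[C\cup\{b\}]$ over $C$, placing the new vertex immediately after $b'$. Embedding the result in $M$ over $C\cup\{b',b''\}$, we obtain a vertex of $B$ which forms a free pair with each of $b'$ and $b''$.
\end{proof}

To reach other structures, it is enough to reproduce their ages. Say that $M'$ is \emph{built from} $M$ if its vertex set is $M^k\times[m]$ for some $k\ge0$ and $m\ge1$, and its relations are invariant under $\Aut(M)$, which acts trivially on $[m]=\{1,\dots,m\}$.

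\begin{lemma}\label{transfer}
Let $M$ have the finite length property, and let $M'$ be built from $M$. If $M_0$ is a countable homogeneous relational structure with the same age as $M'$, then $M_0$ has the finite length property.
\end{lemma}

\begin{proof}
By homogeneity we may regard $M'$ as a substructure of $M_0$. If $N$ is a submodule of $FM_0^d$, then $N\cap F(M')^d$ is invariant under $\Aut(M)$, because an automorphism of $M'$ agrees on any finite set with an automorphism of $M_0$. Moreover, every finite subset of $M_0$ is carried into $M'$ by some automorphism of $M_0$. Hence $N\mapsto N\cap F(M')^d$ preserves strict inclusions. Finally, as an $\Aut(M)$-module, $F(M')^d$ is a direct sum of $m^d$ copies of $FM^{kd}$, and so has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homog}]
By Theorem~\ref{flex} and Lemma~\ref{twins}, the structures in Theorem~\ref{NRthm} have the finite length property. Forgetting the order and applying Lemma~\ref{transfer}, we obtain part $(a)$.

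For part $(b)$ we use Cherlin's classification~\cite{Cherlin}, by which every countably infinite homogeneous oriented graph belongs to one of the six families below. In each case we build an oriented graph with the same age from a structure in Theorem~\ref{NRthm}, and Lemma~\ref{transfer} finishes the proof. Let $\Gamma$ be the ordered random graph. For $1\le n\le\infty$, let $I_n$ be the ordered set $[n]$ if $n$ is finite, and the ordered vertex set of $\Gamma$ otherwise.

\smallskip
(i) \emph{The generic oriented graphs omitting a family of tournaments.} These are covered by part $(a)$.

\smallskip
(ii) \emph{The generic oriented graph with no independent set of size $n$, where $n\ge2$.} Graphs with red and blue edges and no blue $K_n$ form a free amalgamation class. In the limit of its ordered version, orient the red edges forwards and the non-edges backwards, and put no arc on the blue edges. For $n=2$ this gives the age of the generic tournament, and the limit used is $\Gamma$.

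\smallskip
(iii) \emph{The order $\Q$, the circular oriented graphs $S(2)$ and $S(3)$, the generic poset, and its twisted form $\P(3)$.} Each arises from $\Q$ or the generic poset, partitioned generically into $m\le3$ parts, by a rule which determines the arc between two vertices from their parts and the order relation between them. Let $X$ be the order of $\Gamma$, or the poset in Theorem~\ref{NRthm}$(b)$, as appropriate. The lexicographic product $X\times[m]$, partitioned by the second coordinate, has as its age all finite chains, or all finite posets, partitioned into $m$ parts. Apply the same rule to it.

\smallskip
(iv) \emph{The two lexicographic products of a homogeneous tournament $T$ with an independent set of size $n\le\infty$, and the double covers $\widehat T$ of $\Q$ and of the generic tournament.} Here $T$ is a point, a cyclic triangle, $\Q$, $S(2)$ or the generic tournament. By (ii) and (iii), or trivially, some $T'$ built from $\Gamma$ has the same age as $T$. Perform the same construction with $T'$ in place of $T$, on the set $T'\times I_n$ or $T'\times[2]$.

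\smallskip
(v) \emph{The generic orientation of a complete $n$-partite graph, where $2\le n\le\infty$.} Use the vertex set $\Gamma\times I_n$. For $i<j$, let $(x,i)\to(y,j)$ if $xy$ is an edge of $\Gamma$, and $(y,j)\to(x,i)$ otherwise.

\smallskip
(vi) \emph{The semigeneric oriented graph.} Its age consists of the orientations of complete multipartite graphs in which an even number of arcs go from any two vertices of one part to any two vertices of another. Equivalently, the $0$--$1$ matrix of directions between any two parts has the form $\alpha(x)+\beta(y)$ modulo $2$. Use the vertex set $\Gamma^2$. For $i<j$, let $(x,i)\to(y,j)$ if exactly one of $xj$ and $yi$ is an edge of $\Gamma$, and $(y,j)\to(x,i)$ otherwise. All the matrices have the stated form. Conversely, using distinct vertices of $\Gamma$ for all the parts and all the first coordinates, we can prescribe $\alpha$ and $\beta$ independently for each pair of parts.
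\end{proof}

\section{Structures Without Twins}\label{Scounter}

Our first example is obtained by Hrushovski's construction of $\omega$-categorical structures from a predimension~\cite{Hrush}. Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{EHN} used this construction to find a structure with no $\omega$-categorical Ramsey expansion. Lemmas~\ref{amalg} and~\ref{limit} are instances of the standard argument, which we include for completeness. What matters for us is to choose the predimension so that the edges are linearly independent.

A \emph{triple system} is a set of vertices with a set of \emph{edges}, each an ordered triple of distinct vertices. For a finite set $X$ of vertices spanning $e(X)$ edges, let
$$\delta(X)=2|X|-3e(X),$$
and note that $\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$. Let $\C$ be the hereditary property of finite triple systems in which
$$|X|<2^{\delta(X)}\qquad\text{for every set $X$ of vertices.}$$
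A single edge belongs to $\C$. In any member of $\C$ we have
\begin{equation}\label{three}
\delta(X)\ge3\qquad\text{whenever }|X|\ge2.
\end{equation}
This is immediate if $|X|=2$ or $|X|\ge4$, and if $|X|=3$ then $\delta(X)$ is a positive multiple of $3$.

Call a finite subset $A$ of a triple system $B$ \emph{closed}, and write $A\sqsubseteq B$, if $\delta(X)>\delta(A)$ for every finite $X$ with $A\subsetneq X\subseteq B$. By~\eqref{three}, the empty set and all singletons are closed in every member of $\C$. If $A\sqsubseteq B$, and $X\subseteq B$ is finite and not contained in $A$, then
\begin{equation}\label{drop}
\delta(X)-\delta(X\cap A)\ge\delta(X\cup A)-\delta(A)\ge1.
\end{equation}
It follows that $\sqsubseteq$ is transitive. Indeed, if $A\sqsubseteq B\sqsubseteq B'$ and $A\subsetneq X\subseteq B'$, then $\delta(X)\ge\delta(X\cap B)\ge\delta(A)$, and at least one inequality is strict.

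\begin{lemma}\label{amalg}
Let $A$ be closed in both $B_1\in\C$ and $B_2\in\C$, and let $B$ be their free amalgam over $A$. Then $B\in\C$, and $B_1$ and $B_2$ are closed in $B$.
\end{lemma}

\begin{proof}
Let $X\subseteq B$ and $X_i=X\cap B_i$, so that $\delta(X)=\delta(X_1)+\delta(X_2)-\delta(X\cap A)$. If $X\not\subseteq B_1$, then~\eqref{drop}, applied to $X_2$, gives $\delta(X)\ge\delta(X_1)+1$. In particular $B_1\sqsubseteq B$, and the same holds with the indices exchanged. If $X$ lies in neither $B_1$ nor $B_2$, then
$$|X|\le|X_1|+|X_2|<2^{\delta(X_1)}+2^{\delta(X_2)}\le2^{\delta(X)},$$
and so $B\in\C$.
\end{proof}

\begin{lemma}\label{limit}
There is an $\omega$-categorical triple system $M$, all of whose finite subsystems lie in $\C$, in which every vertex is the first vertex of infinitely many edges.
\end{lemma}

\begin{proof}
We construct a chain $\emptyset=M_0\sqsubseteq M_1\sqsubseteq\cdots$ in $\C$. A \emph{task} is a pair $(A,B)$ with $A\sqsubseteq M_i$ for some $i$ and $A\sqsubseteq B\in\C$. It is performed at a stage $j\ge i$ by letting $M_{j+1}$ be the free amalgam of $M_j$ and $B$ over $A$. Up to isomorphism over $A$ only countably many tasks arise, so we may perform them all. Each $M_i$ is closed in the union $M$. Hence, whenever $A\sqsubseteq M$ and $A\sqsubseteq B\in\C$, there is an embedding of $B$ onto a closed subset of $M$ which fixes $A$. By back-and-forth, every isomorphism between finite closed subsets of $M$ extends to an automorphism.

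Given a $d$-tuple, consider the finite sets $X$ containing its entries for which $\delta(X)$ is least. They satisfy $\delta(X)\le2d$, and so $|X|<4^d$. A largest one is closed. There are only finitely many triple systems on fewer than $4^d$ vertices with a distinguished $d$-tuple, so $o_M(d)$ is finite.

Finally, by Lemma~\ref{amalg}, $\C$ contains the system formed by any finite number of edges which share their first vertex and are otherwise disjoint. Singletons are closed, so this system can be embedded with its centre at any vertex of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}$(a)$]
Let $M$ be given by Lemma~\ref{limit}, and let $E$ be its set of edges. Define an oriented graph $D$ on $M\cup E$ by putting $e\to x$, $y\to e$ and $z\to e$ for every edge $e=(x,y,z)$. The group $\Aut(M)$ acts on $D$ with finitely many orbits on $d$-tuples for each $d$, so $D$ is $\omega$-categorical.

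Every automorphism of $D$ preserves $M$, which is the set of vertices of infinite degree. It therefore commutes with the linear maps $\sigma,\pi:FE\to FM$ given by
$$\sigma(e)=x+y+z\quad\text{and}\quad\pi(e)=x\qquad\text{for }e=(x,y,z).$$
By Lemma~\ref{limit}, $\pi$ is surjective but not injective.

We claim that $\sigma$ is injective but not surjective. Let $0\ne w\in FE$ have support $E'$, let $X$ be the set of vertices covered by $E'$, and let $\deg(x)$ be the number of edges of $E'$ containing $x$. By~\eqref{three},
$$\sum_{x\in X}\big(2-\deg(x)\big)=2|X|-3|E'|\ge\delta(X)\ge3.$$
Thus at least three vertices lie in exactly one edge of $E'$, and $\sigma(w)$ has at least three non-zero coefficients. This proves the claim.

For a submodule $N$ of $FD$ contained in $FM$, let $\Phi(N)=\sigma(\pi^{-1}(N))$. This is again such a submodule. Since $\pi$ is surjective and $\sigma$ is injective, $\Phi$ preserves strict inclusions. Also $\Phi(0)\ne0$ and $\Phi(FM)\ne FM$. Hence
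$$0\subsetneq\Phi(0)\subsetneq\Phi^2(0)\subsetneq\cdots\quad\text{and}\quad FM\supsetneq\Phi(FM)\supsetneq\Phi^2(FM)\supsetneq\cdots,$$
as required.
\end{proof}

Our second example is a Boolean algebra with extra relations, and we describe its finite subalgebras through their atoms. Call a non-empty tuple \emph{injective} if its entries are distinct. A \emph{complex} is a finite non-empty set of points with two collections of injective tuples, the \emph{faces} and the \emph{shells}, subject to the following conditions.
\begin{enumerate}
\item[(C1)] Every $1$-tuple is a face, and every shell has length at least $2$.
\item[(C2)] Every injective tuple formed from entries of a face, or from a proper subset of the entries of a shell, is a face.
\item[(C3)] For each $k$, a linear order is given on the faces of length $k$, and another on the shells of length $k$.
\end{enumerate}

Let $f$ be a surjection from the points of a complex $B$ onto a set $X$. We obtain a complex $f_*B$ on $X$ as follows. Its faces are the injective tuples $f(t)$ with $t$ a face of $B$, ordered according to their earliest preimages among the faces of $B$. Its shells are obtained from the shells of $B$ in the same way. Note that $(gf)_*B=g_*(f_*B)$. We call $f:B\to A$ a \emph{quotient map} if $f_*B=A$.

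A surjection between finite linear orders is \emph{rigid} if the earliest preimages of the points occur in the same order as the points themselves. We shall use the theorem of Graham and Rothschild~\cite{GR} in the following form; the version with several indices follows from that with one by the usual product argument.

\begin{thm}\label{GRthm}
Let $P_s$ and $Q_s$ be non-empty finite linear orders, where $s$ runs over a finite set. Let $r\ge1$, and let $L$ be sufficiently large. For every $r$-colouring of the families $(\alpha_s)$ of rigid surjections $\alpha_s:[L]\to P_s$, there are rigid surjections $\beta_s:[L]\to Q_s$ such that all families $(\gamma_s\beta_s)$, with each $\gamma_s:Q_s\to P_s$ a rigid surjection, have the same colour.
\end{thm}

Ordering tuples so that quotient maps induce rigid surjections is a device used by Ma\v{s}ulovi\'c~\cite{Mas}. In the next proof we do this for tuples of every length, using only the finitely many orders in (C3).

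\begin{lemma}\label{ramsey}
For all $n,r\ge1$ there is a complex $Z$ with the following property. If $A$ and $B$ are complexes with at most $n$ points, and the quotient maps $Z\to A$ are $r$-coloured, then there is a quotient map $f:Z\to B$ such that the maps $gf$, for $g:B\to A$ a quotient map, all have the same colour.
\end{lemma}

\begin{proof}
The \emph{reduction} of a tuple is obtained by keeping only the first occurrence of each entry. The \emph{kernel} of a $k$-tuple is the partition of $[k]$ which records its equal entries. For each $k$, fix a linear order on the partitions of $[k]$ in which those with fewer classes come first.

For a complex $A$, let $S_k(A)$ be the set of $k$-tuples whose reduction is a face. For $k\ge2$, let $T_k(A)$ consist of the shells of length $k$ and the non-injective members of $S_k(A)$. Order each of these sets first by kernel, and then by the order of the reductions. Here the injective members of $T_k(A)$ are compared as shells, and all other reductions as faces. We call $S_1,\dots,S_n,T_2,\dots,T_n$ the \emph{sorts}.

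We claim that a quotient map $g:B\to A$ induces a rigid surjection $s(B)\to s(A)$ for each sort $s$. By (C2), it maps $s(B)$ into $s(A)$. Let $u\in s(A)$. The kernel of any preimage of $u$ refines that of $u$, and so is either equal to it or later. The preimages with the same kernel as $u$ correspond, by reduction, to the faces of $B$ which map to the reduction of $u$ (or to the shells which do so, if $s=T_k$ and $u$ is injective). These exist, since $g_*B=A$. So the earliest preimage of $u$ has the same kernel as $u$, and its reduction is the earliest preimage of the reduction of $u$. The claim now follows from the definition of the orders in $g_*B$.

Let $L$ be large. For each sort $s\in\{S_k,T_k\}$, take injective $k$-tuples $z_{s,1},\dots,z_{s,L}$, with all these tuples, over all sorts, pairwise disjoint. Their entries are the points of $Z$. Declare $z_{s,i}$ to be a face if $s=S_k$ and a shell if $s=T_k$, and add the faces demanded by (C2). Choose the orders so that $z_{s,1},\dots,z_{s,L}$ come first, in this order, among the faces or shells of their length.

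Let $B$ have at most $n$ points, and let $\beta=(\beta_s)$ be a family of rigid surjections $\beta_s:[L]\to s(B)$. Define $f_\beta:Z\to B$ by $f_\beta(z_{s,i})=\beta_s(i)$. By (C2), every face of $Z$ whose image is injective is sent to a face of $B$, and by the definition of $T_k(B)$ the same holds for shells. Conversely, every face or shell of $B$ has length at most $n$, so it is the image of some $z_{s,i}$ of the appropriate sort. These tuples come first and $\beta_s$ is rigid, so the earliest preimages are in the correct order. Thus $f_\beta$ is a quotient map.

Now colour each family $\alpha$ of rigid surjections $[L]\to s(A)$ with the colour of $f_\alpha$, and let $\beta$ be given by Theorem~\ref{GRthm}, with $P_s=s(A)$ and $Q_s=s(B)$. For every quotient map $g:B\to A$ we have $gf_\beta=f_{(g\beta_s)}$, so by the claim $f=f_\beta$ is as required. There are only finitely many pairs $A,B$ up to isomorphism, so one value of $L$ serves for all.
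\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}$(b)$]
With a complex $A$ on a set $X$ we associate the Boolean algebra $2^X$, together with a $k$-ary relation $R_K$ for each $k$ and each complex $K$ on $[k]$. The relation $R_K(u_1,\dots,u_k)$ holds if the sets $u_i$ partition $X$ into non-empty parts, and the map sending the points of $u_i$ to $i$ is a quotient map $A\to K$. The class of these structures is closed under taking subalgebras, and its embeddings are precisely the maps $u\mapsto f^{-1}(u)$ with $f$ a quotient map.

By Lemma~\ref{ramsey}, the class has the joint embedding property and the Ramsey property for embeddings. It therefore has the amalgamation property, by the following argument of Ne\v{s}et\v{r}il~\cite{Nes}. Given quotient maps $g_i:B_i\to A$ for $i=1,2$, take a complex $B$ with quotient maps onto both $B_i$. Colour each quotient map $Z\to A$ by the set of $i$ for which it is the composition of $g_i$ with a quotient map $Z\to B_i$. The single colour provided by Lemma~\ref{ramsey} must be $\{1,2\}$, and this gives an amalgam.

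Let $M$ be the Fra\"iss\'e limit of the class. Any $d$ elements generate a subalgebra with at most $2^d$ atoms, and there are finitely many complexes of each size, so $M$ is $\omega$-categorical. Each orbit on tuples corresponds to the set of embeddings in $M$ of the subalgebra generated by one of its members. Applying the Ramsey property of the class to the finitely many orbits on $k$-tuples in turn, we see that $M$ is Ramsey.

It remains to find the chain. For $k\ge2$, let $K_k$ be a complex on $[k]$ whose faces are all the injective tuples of length less than $k$, and whose only shell is $(1,\dots,k)$. Write $[a]$ for the basis vector of $FM$ corresponding to $a\in M$, and for $u=(u_1,\dots,u_k)$ put
$$q(u)=\sum_{I\subseteq[k]}(-1)^{k-|I|}\Big[\bigvee_{i\in I}u_i\Big].$$
Let $N_k$ be the span of the vectors $q(u)$ such that $R_{K_j}(u)$ holds for some $2\le j\le k$. These spans are submodules, and $0=N_1\subseteq N_2\subseteq\cdots$.

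Let $k\ge2$, choose $u$ satisfying $R_{K_k}$, and suppose that $q(u)\in N_{k-1}$. Then $q(u)$ is a linear combination of finitely many vectors $q(w)$, where each $w$ satisfies $R_{K_j}$ for some $j<k$. All the elements involved lie in a finite subalgebra $2^X$, associated with a complex $A$. Since $(1,\dots,k)$ is a shell of $K_k$, the complex $A$ has a shell $(p_1,\dots,p_k)$ with $p_i\in u_i$ for each $i$.

Define a linear functional $\phi$ on $F2^X$ by setting $\phi([a])=1$ if $a\supseteq\{p_1,\dots,p_k\}$, and $\phi([a])=0$ otherwise. If $w=(w_1,\dots,w_j)$ is a partition of $X$, and $J$ is the set of indices of the parts which meet $\{p_1,\dots,p_k\}$, then
$$\phi(q(w))=\sum_{J\subseteq I\subseteq[j]}(-1)^{j-|I|}=\begin{cases}1&\text{if }J=[j],\\0&\text{otherwise.}\end{cases}$$
In particular $\phi(q(u))=1$. Now let $w$ satisfy $R_{K_j}$, where $j<k$. If $J=[j]$, then by choosing one of the $p_i$ from each part we obtain, by (C2), a face of $A$. This would make $(1,\dots,j)$ a face of $K_j$, which it is not. Hence $\phi(q(w))=0$ for every $w$ in the linear combination, a contradiction. Therefore $N_{k-1}\subsetneq N_k$ for every $k\ge2$.
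\end{proof}

We end with two consequences of the arguments above.

\medskip
Nice enumerations: The definition of a nice enumeration $a_0,a_1,\dots$ of a structure~\cite{AZ} requires that, for every sequence $n_1,n_2,\dots$, there be indices $i<j$ and an automorphism $g$ with $ga_{n_i}=a_{n_j}$ and $g\{a_0,\dots,a_{n_i}\}\subseteq\{a_0,\dots,a_{n_j}\}$. Neither structure in Theorem~\ref{counter} has such an enumeration, by the usual leading-term argument (see~\cite{CE}). Indeed, given a strictly ascending chain $(N_i)$, choose $v_i\in N_{i+1}\setminus N_i$ so that the last vertex $a_{n_i}$ of its support is as early as possible. With $i$, $j$ and $g$ as above, subtracting a suitable multiple of $gv_i\in N_j$ from $v_j$ contradicts the choice of $v_j$.

\medskip
Other coefficient rings: Lemmas~\ref{except} and~\ref{pattern} make no use of division. So the proof of Theorem~\ref{flex} shows, over any commutative ring, that nested submodules with the same patterns on $2d$-tuples are equal. Under the hypotheses of that theorem, the ascending chain condition therefore holds over every commutative Noetherian ring, and in particular over $\mathbb Z$.

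\end{document}
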